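\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\D{\mathcal{D}}
\newcommand\ee{\mathbf{e}}
\newcommand\sss{\mathbf{s}}
\newcommand{\bra}[1]{\langle #1 \rangle}
\newcommand{\pn}[1]{|\!|\!| #1 |\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Cubic Dirac in Aharonov--Bohm and Coulomb fields]{The cubic Dirac equation in Aharonov--Bohm and Coulomb fields: global existence and scattering at critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two dimensional massless cubic Dirac equation in an Aharonov--Bohm field of flux $\alpha$ and a Coulomb field of charge $Z$. In the whole subcritical range $|Z|<\dist(\alpha,\frac12+\ZZ)$ we prove global well-posedness and scattering for small data in the scale invariant space $\dot H^{1/2}$, with no assumption of symmetry, angular regularity or decay. The proof has two main ingredients. The first is an exact representation of the linear flow as a superposition of free plane waves with bounded coefficients, plus an evanescent term. The second is a bilinear null form estimate in which one factor is controlled through the conservation of its current.
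\end{abstract}

\maketitle

\section{Introduction}

The Aharonov--Bohm and Coulomb potentials scale in the same way as the massless Dirac operator. Their linear dispersive theory has been developed over the last decade, largely with nonlinear equations in mind. However, the basic nonlinear model, the cubic Dirac equation, lies beyond the reach of Strichartz estimates in the plane. In this paper we solve the small data problem for this model, with both potentials, at the regularity dictated by scaling.

\subsection{The electromagnetic Dirac operator}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and $\sigma=(\sigma_1,\sigma_2)$. On $L^2(\R^2;\C^2)$ we consider
\begin{equation}\label{op}
\D=\sigma\cdot(-i\nabla-A(x))-\frac{Z}{|x|},\qquad A(x)=\frac{\alpha}{|x|^2}(-x_2,x_1),
\end{equation}
where the real constants $\alpha,Z$ satisfy
\begin{equation}\label{sub}
|Z|<\dist\big(\alpha,\tfrac12+\ZZ\big).
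\end{equation}
Under this condition the operator has a \emph{distinguished} selfadjoint extension, whose generalized eigenfunctions are less singular than $|x|^{-1/2}$ at the origin. We always work with this extension. For $Z=0$ and $\alpha\in(0,1)\setminus\{\frac12\}$ it is the operator studied in \cite{CDYZ}. For $\alpha=0$ it is the Dirac--Coulomb operator with $|Z|<\frac12$.

\subsection{The cubic Dirac equation}
Our object is the Cauchy problem
\begin{equation}\label{nld}
i\partial_t\psi=\D\psi+g\,\bra{\sigma_3\psi,\psi}\,\sigma_3\psi,\qquad \psi(0)=\psi_0,
\end{equation}
where $g\in\R$ and $\bra{\cdot,\cdot}$ is the product of $\C^2$. This is the Soler model, which in the plane coincides with the Thirring model. The scaling $\psi\mapsto\mu^{1/2}\psi(\mu t,\mu x)$ preserves the equation and the norm of $\dot H^{1/2}$.

Without potentials, the small data problem in the critical Sobolev space was solved in dimensions two and three by Bejenaru and Herr \cite{BH1,BH2} for positive mass, and by Bournaveas and Candy \cite{BC} for zero mass. Candy and Herr \cite{CH} gave a proof which is uniform in the mass; see \cite{CHN} for a class of large solutions. These proofs use the Fourier transform in space in an essential way. With a potential, global results for the three dimensional cubic equation were obtained in \cite{C,CD}. They require symmetry or angular regularity of the data, and a small potential which is better than critical.

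For the critical potentials in \eqref{op}, local smoothing and Strichartz estimates with angular regularity are proved in \cite{CS,CF,CSZ,Da,CDS}, and \cite{Da} contains local results for Hartree nonlinearities. For $Z=0$, Cacciafesta, D'Ancona, Yin and Zhang obtained dispersive and Strichartz estimates without angular loss in \cite{CDYZ}, and treated positive mass in \cite{CDYZ2}. Such bounds do not suffice for \eqref{nld}. An iteration in Strichartz spaces would need an $L^2_tL^\infty_x$ estimate. In the plane even free waves do no better than $L^4_t$, and the waves of $\D$ are unbounded at the origin at every frequency.

\subsection{Main results}
We shall see that $\||\D|^{1/2}f\|_{L^2}\simeq\|f\|_{\dot H^{1/2}}$. Since $\dot H^{1/2}\subset L^4$, equation \eqref{nld} makes sense in $\dot H^{-1/2}$ for $\psi\in C(\R;\dot H^{1/2})$. The scale invariant Banach space $X\subset C_b(\R;\dot H^{1/2})$ below is defined in Section \ref{sec:nl}.

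\begin{theorem}[Global existence and scattering]\label{thm:main}
Assume \eqref{sub} and let $g\in\R$. There exists $\varepsilon>0$ such that, if $\|\psi_0\|_{\dot H^{1/2}}<\varepsilon$, the following statements hold.
\begin{enumerate}
\item Problem \eqref{nld} has a unique solution $\psi\in X$. The map $\psi_0\mapsto\psi$ is real analytic, and $\|\psi\|_X\lesssim\|\psi_0\|_{\dot H^{1/2}}$.
\item There exist $\psi_\pm\in\dot H^{1/2}$ such that
\[
\lim_{t\to\pm\infty}\|\psi(t)-e^{-it\D}\psi_\pm\|_{\dot H^{1/2}}=0 .
\]
\item If also $\psi_0\in L^2$, of any size, then $\psi\in C_b(\R;H^{1/2})$, its $L^2$ norm is conserved, and the limits hold in $H^{1/2}$.
\end{enumerate}
Moreover, every $\psi_-$ with $\|\psi_-\|_{\dot H^{1/2}}<\varepsilon$ is the asymptotic state at $-\infty$ of a solution in $X$.
\end{theorem}

The missing endpoint estimate is replaced by a bilinear one. We state it here for linear solutions; the version needed for the iteration is Proposition \ref{prop:bil}.

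\begin{theorem}[Null form estimate]\label{thm:bil}
Assume \eqref{sub}. Then $v=e^{-it\D}v_0$ and $\phi=e^{-it\D}\phi_0$ satisfy
\[
\|\bra{\sigma_3v,\phi}\|_{L^2(\R^{1+2})}+\|\det(v,\phi)\|_{L^2(\R^{1+2})}\lesssim\|v_0\|_{L^2}\|\phi_0\|_{\dot H^{1/2}} .
\]
\end{theorem}

\begin{remark}\rm
For $Z=0$ the restrictions on the flux and on the extension are forced by the equation. Take any other extension for $\alpha\ne\frac12$, or the extension selected in \cite{CDYZ} for $\alpha=\frac12$. By \cite[Theorem 2.1]{CDYZ}, its domain contains a spinor with one component of size at least $c|x|^{-1/2}$ at the origin and the other of lower order. Thus the nonlinear energy $\int\bra{\sigma_3\psi,\psi}^2dx$ is not finite even on the domain of the operator. We do not treat the massive equation.
\end{remark}

\begin{remark}\rm
Several ideas below have precedents. Pairing plane waves with the flux through null planes is the principle of Tataru's null frame spaces \cite{Ta}, on which \cite{BH1,BH2,BC} are based. Bilinear estimates in atomic spaces with exponents different from $2$ are used in \cite{Can,CH}. Lemma \ref{lem:few} is close in spirit to Tao's inverse theorem \cite{Tao}. Proposition \ref{prop:eig} extends Schl\"afli's integral for Bessel functions \cite[\S6.2]{Wa}. The features which allow critical potentials are the use of the conserved current in place of the spatial Fourier transform, and a decomposition of the nonlinearity by frequencies in time. For $\alpha=Z=0$ we obtain a short proof of the planar result of \cite{BC}.
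\end{remark}

\medskip
{\bf Plan of the paper.}
Section \ref{sec:spec} recalls the spectral theory of $\D$. In Section \ref{sec:eig} we write the generalized eigenfunctions in terms of plane waves, and in Section \ref{sec:prop} we deduce the structure of the propagator. Section \ref{sec:bil} contains the proof of Theorem \ref{thm:bil}, and Section \ref{sec:nl} that of Theorem \ref{thm:main}.

\section{Spectral theory of the Dirac operator}\label{sec:spec}

Implicit constants may depend on $\alpha$ and $Z$. We denote by $(r,\theta)$ the polar coordinates of $x$, and by $\mu,\nu$ dyadic numbers. For $k\in\ZZ$ put
\[
\kappa=\kappa_k=k+\tfrac12-\alpha,\qquad \lambda_k=|\kappa_k|-|Z| .
\]
By \eqref{sub} we have $\lambda_k\simeq|\kappa_k|\simeq\bra k$. We fix
\[
\beta=\max\big\{\tfrac25,\ \tfrac12-\min_k\lambda_k\big\}<\tfrac12,\qquad
w(x)=1+r^{-\beta},\qquad z(x)=\min\{r^{-\beta},r^{-1/2}\}.
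\]

On spinors $e^{ik\theta}(U^1(r),e^{i\theta}U^2(r))$ the operator acts as
\[
d_k=-i\sigma_1\Big(\partial_r+\frac1{2r}\Big)+\frac{\kappa\sigma_2-Z}{r}.
\]
In terms of $\widetilde U=r^{1/2}U$, the equation $d_kU=U$ reads
\begin{equation}\label{ode}
\widetilde U'=\frac\kappa r\sigma_3\widetilde U+i\Big(1+\frac Zr\Big)\sigma_1\widetilde U .
\end{equation}
Its solutions behave like $r^{\pm\gamma}$ at the origin, where $\gamma=(\kappa^2-Z^2)^{1/2}>0$. The distinguished extension is defined by the boundary condition which selects $r^{\gamma}$. We call $U_k$ the corresponding solution. As $r\to\infty$,
\begin{equation}\label{asy}
\widetilde U_k=a_+e^{i(r+Z\log r)}\tbinom11+a_-e^{-i(r+Z\log r)}\tbinom{1}{-1}+o(1).
\end{equation}
The quantity $\bra{\sigma_1\widetilde U_k,\widetilde U_k}$ is constant, hence zero, so we may normalize $|a_+|=|a_-|=1$. Let $\Psi_k^+=e^{ik\theta}(U_k^1,e^{i\theta}U_k^2)$. The eigenfunction of energy $-1$ is $\Psi_k^-=\sigma_3\Psi_k^+$, with $Z$ replaced by $-Z$ on the right.

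We use the standard eigenfunction expansion of the radial operators, that is, the relativistic Hankel transform (see \cite{We} for the general theory, and \cite{CS,CDYZ}). Every $\phi_0\in L^2$ corresponds to a unique sequence $c_k(E)$ such that
\begin{equation}\label{exp}
e^{-it\D}\phi_0=\sum_k\int_\R e^{-itE}c_k(E)\,\Psi_k^{\sgn E}(|E|x)\,dE,\qquad
\|\phi_0\|_{L^2}^2=8\pi^2\sum_k\int_\R|c_k|^2\frac{dE}{|E|}.
\end{equation}
We fix a smooth partition $I=\sum_\mu P_\mu$, with $P_\mu=\chi_0(|\D|/\mu)$ and $\chi_0\in C_c^\infty([\frac12,2])$.

We say that $v\in C(\R;L^2)$ is \emph{conservative} if, in the sense of distributions on $\R^{1+2}$,
\begin{equation}\label{cons}
\partial_t|v|^2+\operatorname{div}j=0,\qquad j=\bra{\sigma v,v}.
\end{equation}
Since $|j|\le|v|^2$, one may test \eqref{cons} with bounded Lipschitz functions which have compact support in time. In particular $\|v(t)\|_{L^2}$ is constant, and supports spread with speed at most one.

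Solutions of $i\partial_tv=\D v$ are conservative. Indeed, a bounded Lipschitz function $\chi(x)$ which is constant near $0$ preserves the domain of $\D$, and $[\D,\chi]=-i\sigma\cdot\nabla\chi$. The condition near $0$ is removed by cutting off $\chi-\chi(0)$, since the cut off functions have uniformly bounded gradients and $\D$ is closed.

\begin{lemma}\label{lem:led}
For all $R>0$ we have $\|e^{-it\D}v_0\|_{L^2(\R\times\{r<R\})}\lesssim R^{1/2}\|v_0\|_{L^2}$.
\end{lemma}

\begin{proof}
Let $S_0=|\widetilde U_k|^2$ and $S_i=\bra{\sigma_i\widetilde U_k,\widetilde U_k}$. By \eqref{exp} and Plancherel's theorem in $t$, it is enough to prove that $Q(R):=\int_0^RS_0\,dr\lesssim R$ uniformly in $k$. From \eqref{ode},
\[
rS_0'=2\kappa S_3,\qquad rS_2'=2(r+Z)S_3,\qquad rS_3'=2\kappa S_0-2(r+Z)S_2 .
\]
The first two identities give $Q=(r+Z)S_0-\kappa S_2\le(r+2|\kappa|)Q'$. Hence $Q/(r+2|\kappa|)$ is nondecreasing, and its limit is $4$ by \eqref{asy}. This settles the case $R\ge\lambda_k/4$.

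For $r\le\lambda_k/2$ the third identity gives $\sgn(\kappa)S_3'\ge\lambda_kS_0/r$. Thus $\lambda_k\int_0^{\lambda_k/4}S_0\,dr/r\le S_0(r')$ for all $r'\in[\lambda_k/4,\lambda_k/2]$. The average of the right side over this interval is bounded, by the first case. This gives $Q(R)\lesssim R$ for $R\le\lambda_k/4$.
\end{proof}

\section{Generalized eigenfunctions and plane waves}\label{sec:eig}

For an angle $\eta$ we write $\omega=(\cos\eta,\sin\eta)$ and $\ee(\eta)=(1,e^{i\eta})$. Thus $f(t-x\cdot\omega)\ee(\eta)$ solves the free Dirac equation for every $f$.

\begin{proposition}\label{prop:eig}
For each choice of sign we have
\begin{equation}\label{schl}
\Psi_k^\pm(x)=\int_0^{2\pi}e^{\pm ix\cdot\omega}M_k(\eta-\theta)e^{ik\eta}\ee(\eta)\,d\eta+\int_0^\infty e^{-r\sinh s}R_k(s,\theta)\,ds,
\end{equation}
where $|R_k(s,\theta)|\lesssim e^{(\frac12-\lambda_k)s}$. The scalar periodic functions $M_k$ have the form
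\begin{equation}\label{Mk}
M_k=\sum_{i=1}^4a_{ki}m_i+n_k,\qquad |a_{ki}|+|m_i|\lesssim1,\qquad |n_k(\vartheta)|\lesssim\min\Big\{1,\frac1{\bra k|\sin\vartheta|}\Big\},
\end{equation}
with constants $a_{ki}$ and functions $m_i$ independent of $k$. Away from the multiples of $\pi/2$,
\begin{equation}\label{Mder}
|m_i'(\vartheta)|+\bra k^{-1}|n_k'(\vartheta)|\lesssim|\sin\vartheta|^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\sigma_3\ee(\eta)=\ee(\eta+\pi)$, it suffices to consider the sign $+$.

\emph{Step 1: an equation for the amplitude.} The spinor $\sss(\vartheta)=(e^{-i\vartheta/2},e^{i\vartheta/2})$ satisfies
\begin{gather*}
(\cos\vartheta\,\sigma_1-1)\sss=-\sin\vartheta\,\sigma_2\sss,\qquad \sigma_2\sss'=\tfrac12\sigma_1\sss,\\
\sin\vartheta\,\sss(\vartheta)=\sigma_2\big(\sss(\vartheta)-\cos\vartheta\,\sss(-\vartheta)\big).
\end{gather*}
The first two identities give, for a scalar function $y(\vartheta)$,
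\[
r(d_k-1)\big[e^{ir\cos\vartheta}y\sss\big]=-i\partial_\vartheta\big[e^{ir\cos\vartheta}y\sigma_2\sss\big]+e^{ir\cos\vartheta}\big[(iy'+\kappa y)\sigma_2\sss-Zy\sss\big].
\]
We add the same formula at $-\vartheta$ and use the third identity. If $\mathsf S$ is the matrix with columns $\sss(\vartheta),\sss(-\vartheta)$, we obtain
\begin{equation}\label{exact}
r(d_k-1)\big[e^{ir\cos\vartheta}\mathsf SY\big]=-i\partial_\vartheta\big[e^{ir\cos\vartheta}\sigma_2\mathsf S\sigma_3Y\big]
\end{equation}
for every solution $Y(\vartheta)\in\C^2$ of
\begin{equation}\label{Yeq}
Y'=i\kappa\sigma_3Y-\frac{iZ}{\sin\vartheta}(1+\cos\vartheta\,\sigma_1)Y .
\end{equation}
This computation is also valid for complex $\vartheta$.

\emph{Step 2: three solutions.} On $(0,\pi)$ the matrix in \eqref{Yeq} is skew-Hermitian, so $|Y|$ is constant. The points $0$ and $\pi$ are regular singular points, and there are Frobenius solutions
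\[
Y^0=\vartheta^{-2iZ}\big(\tbinom11+O(\vartheta)\big),\qquad Y^\pi=(\pi-\vartheta)^{2iZ}\big(\tbinom1{-1}+O(\pi-\vartheta)\big).
\]
Note that $\mathsf S\sigma_3Y^0\to0$ at $0$, and $\mathsf S\sigma_3Y^\pi\to0$ at $\pi$.

On the ray $\vartheta=\frac\pi2-is$, $s\ge0$, we have $\cos\vartheta=i\sinh s$, and the equation becomes
\[
\frac{dY}{ds}=\kappa\sigma_3Y-Z\,\frac{1+i\sinh s\,\sigma_1}{\cosh s}\,Y .
\]
The matrix converges exponentially to $\kappa\sigma_3-iZ\sigma_1$, whose eigenvalues are $\pm\gamma$. Hence there is a nonzero solution $Y^\infty(s)$ which tends to $0$. The fraction above is a unitary matrix, so $H=-\sgn(\kappa)\bra{\sigma_3Y^\infty,Y^\infty}$ satisfies $H'\le-2\lambda_k|Y^\infty|^2\le-2\lambda_kH$. Therefore
\[
2\lambda_k\int_s^\infty|Y^\infty|^2\le H(s)\le e^{-2\lambda_ks}|Y^\infty(0)|^2 .
\]
Since $|\frac d{ds}|Y^\infty|^2|\le4|\kappa||Y^\infty|^2$, it follows that
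\begin{equation}\label{Ydec}
|Y^\infty(s)|\lesssim e^{-\lambda_ks}|Y^\infty(0)| .
\end{equation}

\emph{Step 3: the eigenfunction.} Three vectors in $\C^2$ are dependent, so there is $(A_0,A_\pi,A_\infty)\neq0$ with
\begin{equation}\label{dep}
A_0Y^0(\tfrac\pi2)=A_\pi Y^\pi(\tfrac\pi2)+A_\infty Y^\infty(0).
\end{equation}
Necessarily $(A_0,A_\pi)\ne0$. Let $Y$ be $A_0Y^0$ on $(0,\frac\pi2)$, $A_\pi Y^\pi$ on $(\frac\pi2,\pi)$, and $A_\infty Y^\infty$ on the ray. Set
\[
U(r)=\Big(\int_0^\pi+\int_{\pi/2}^{\pi/2-i\infty}\Big)e^{ir\cos\vartheta}\mathsf SY\,d\vartheta .
\]
When \eqref{exact} is integrated, the boundary terms at $0$, $\pi$ and infinity vanish, and those at $\frac\pi2$ cancel by \eqref{dep}. Thus $d_kU=U$. On the ray $|\mathsf S|\lesssim e^{s/2}$, so \eqref{Ydec} gives $U=O(r^{-\beta})$ at the origin. Hence $U$ is a multiple of $U_k$.

By stationary phase at $0$ and $\pi$, the function $r^{1/2}U$ has the form \eqref{asy} with
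\[
a_+=2A_0\int_0^\infty e^{-iy^2/2}y^{-2iZ}dy,\qquad a_-=-2iA_\pi\int_0^\infty e^{iy^2/2}y^{2iZ}dy .
\]
These integrals are nonzero multiples of $\Gamma(\frac12\mp iZ)$ and do not depend on $k$. So $U\neq0$, and we can normalize $U=U_k$, which forces $|A_0|\simeq|A_\pi|\simeq1$. Then $|Y|\lesssim1$ on $(0,\pi)$. By \eqref{dep} and \eqref{Ydec}, $|Y|\lesssim e^{-\lambda_ks}$ on the ray. The ray therefore gives the second integral in \eqref{schl}.

For $0<\vartheta<\pi$ write $Y(\vartheta)=(y(\vartheta),y(-\vartheta))$. The substitution $\eta=\theta+\vartheta$ turns the real integral into the first integral in \eqref{schl}, with $M_k(\vartheta)=y(\vartheta)e^{-i(k+\frac12)\vartheta}$ for $|\vartheta|<\pi$.

\emph{Step 4: dependence on $k$.} Write $Y=(\tan\frac\vartheta2)^{-iZ}e^{i\kappa\vartheta\sigma_3}\widetilde Y$. Then $|\widetilde Y|\lesssim1$ and
\[
\widetilde Y'=-iZ\cot\vartheta\,e^{-2i\kappa\vartheta\sigma_3}\sigma_1\widetilde Y .
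\]
Integrate from $\frac\pi2$, integrate the exponential by parts, and use the equation once more. This gives $|\widetilde Y(\vartheta)-\widetilde Y(\frac\pi2\pm0)|\lesssim|\kappa\sin\vartheta|^{-1}$ on each half of $(0,\pi)$. Hence \eqref{Mk} holds, where the $m_i$ are the restrictions of $|\tan\frac\vartheta2|^{-iZ}e^{-i\alpha\vartheta}$ to the four quadrants. Estimate \eqref{Mder} follows from \eqref{Yeq}.
\end{proof}

We record two consequences. Removing intervals of length $1/\bra n$ around $0$ and $\pi$ and integrating by parts, we get for the Fourier coefficients
\begin{equation}\label{four}
|\widehat m_i(n)|+\bra k^{-1}|\widehat n_k(n)|\lesssim\bra n^{-1}\log(2+|n|).
\end{equation}
Moreover $|n_k|\lesssim(\bra k|\sin\vartheta|)^{-3/5}$, so that
\begin{equation}\label{tail}
\Big(\sum_{|k|\ge K}|n_k(\vartheta)|^2\Big)^{1/2}\lesssim\bra K^{-1/10}|\sin\vartheta|^{-3/5},\qquad K\ge0 .
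\end{equation}

\section{Structure of the Dirac propagator}\label{sec:prop}

Given a sequence $M=(M_k)$ of periodic functions and a function $G(t,u)=(G_k(t,u))$ with values in $\ell^2(\ZZ)$, we define
\[
W_MG(t,x)=\sum_k\int_0^{2\pi}M_k(\eta-\theta)\,e^{ik\eta}\,G_k(t,t-x\cdot\omega)\,\ee(\eta)\,d\eta .
\]
We write $W_1$ when all $M_k=1$. If $G=f(u)$ is independent of $t$, then $W_1f$ is a free wave. If $M_k=a_ke^{in\vartheta}$, then
\begin{equation}\label{shift}
W_MG=e^{-in\theta}W_1G',\qquad G'_{k+n}=a_kG_k .
\end{equation}

\begin{proposition}\label{prop:struct}
Let $\phi_0$ have spectral support in $[\mu/2,2\mu]$ or in $[-2\mu,-\mu/2]$, and let $M$ be the corresponding sequence in \eqref{schl}. Put $f_k(u)=\int c_k(E)e^{-iEu}dE$. Then $\|f\|_{L^2(\R;\ell^2)}\simeq\mu^{1/2}\|\phi_0\|_{L^2}$ and
\[
|e^{-it\D}\phi_0-W_Mf|\lesssim b(t)z(\mu x),\qquad \|b\|_{L^p}\lesssim\mu^{\frac12-\frac1p}\|f\|_{L^2}\quad(2\le p\le\infty).
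\]
\end{proposition}

\begin{proof}
By scaling we take $\mu=1$. Insert \eqref{schl} in \eqref{exp}. The first integral gives $W_Mf$. For $y\ge0$, the multiplier $e^{-y|E|}$, smoothly cut off to $\frac13\le|E|\le3$, has a kernel which is $O(e^{-y/4}\bra t^{-2})$. Let $b=\bra\cdot^{-2}*|f|_{\ell^2}$. Since $(\sum_k|R_k|^2)^{1/2}\lesssim(1+s^{-1/2})e^{\beta s}$, the second integral contributes at most
\[
Cb(t)\int_0^\infty(1+s^{-1/2})e^{\beta s-\frac r4\sinh s}ds\lesssim b(t)z(x).\qedhere
\]
\end{proof}

We shall need the following norm:
\[
\|\phi\|_{\mathcal S}=\|w^{-1}\phi\|_{L^\infty_{t,x}}+\|w^{-1}\phi\|_{L^6_tL^\infty_x}+\|\bra x^{-2\beta}w^{-1}\phi\|_{L^2_tL^\infty_x}.
\]

\begin{corollary}\label{cor:S}
If $\phi_0$ has spectral support in $\nu/2\le|E|\le2\nu$ and $\nu\le8$, then $\|e^{-it\D}\phi_0\|_{\mathcal S}\lesssim\nu^{\frac12-\beta}\|\phi_0\|_{L^2}$.
\end{corollary}

\begin{proof}
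Since $w(\nu x)\lesssim\nu^{-\beta}w(x)$, scaling reduces the claim to $\nu=1$. By Proposition \ref{prop:struct} we only have to estimate $W_Mf$, with $\|f\|_{L^2}=1$. According to \eqref{Mk}, it is the sum of four terms
\begin{equation}\label{type1}
\int m_i(\eta-\theta)F_i(\eta,t-x\cdot\omega)\ee(\eta)\,d\eta,\qquad F_i=\sum_ka_{ki}e^{ik\eta}f_k,
\end{equation}
and of a term which, by \eqref{tail}, is dominated by
\begin{equation}\label{type2}
\int_0^\pi|f(t-r\cos\vartheta)|_{\ell^2}\frac{d\vartheta}{(\sin\vartheta)^{3/5}}=\int_{-1}^1|f(t-ry)|_{\ell^2}\frac{dy}{(1-y^2)^{4/5}} .
\end{equation}
For $r\le R$ and $R\ge1$, the Sobolev inequality in $u$ bounds both expressions by $C\|f\|_{H^1((t-R,t+R);\ell^2)}$. This quantity is bounded, and its $L^2_t$ norm is $O(R^{1/2})$. As $2\beta>\frac12$, the first and third terms in $\mathcal S$ are under control.

It remains to prove the $L^6_tL^\infty_x$ bound. By H\"older's inequality, \eqref{type2} is at most $C(\mathcal M|f|^{11/2})^{2/11}(t)$, where $\mathcal M$ is the maximal function. This is bounded in $L^6$, because $f$ is, by Bernstein's inequality. In \eqref{type1}, consider the part of the Fourier series of $m_i$ with $\bra n\simeq N$. By \eqref{four}, \eqref{shift} and the free Strichartz estimate, its contribution is $O(\log 2N)$ in $L^5_tL^\infty_x$. By Cauchy--Schwarz in $\eta$, it is $O(N^{-1/2}\log2N)$ in $L^\infty_{t,x}$. Hence it is $O(N^{-1/12}\log2N)$ in $L^6_tL^\infty_x$, and we can sum over dyadic $N$.
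\end{proof}

In particular, for $\phi_0$ with spectral support in $\mu/2\le|E|\le2\mu$, scaling gives
\begin{equation}\label{bern}
|\phi_0(x)|\lesssim\mu\,w(\mu x)\|\phi_0\|_{L^2}.
\end{equation}

\begin{corollary}\label{cor:ker}
We have $\||\D|^{1/2}f\|_{L^2}\simeq\|f\|_{\dot H^{1/2}}$. Moreover, uniformly for $\chi$ in a bounded subset of $C_c^\infty(\R)$,
\begin{equation}\label{ker}
|\chi(\D/\nu)(x,y)|\lesssim\nu^2w(\nu x)w(\nu y)\bra{\nu(x-y)}^{-10}.
\end{equation}
\end{corollary}

\begin{proof}
Let $\D_0=-i\sigma\cdot\nabla$. Take unit vectors $f$ and $h$, spectrally localized at $|\D_0|\simeq\nu$ and $|\D|\simeq\mu$ respectively. By \eqref{bern}, $\|h\|_{L^2(r<R)}\lesssim\min\{1,\mu R\}^{1-\beta}$, and the same holds for $f$ with $\nu$ in place of $\mu$. Integrating by parts, which produces no term at the origin, and summing over dyadic annuli, we get
\[
|(\D_0f,h)-(f,\D h)|\lesssim\int\frac{|f||h|}{r}dx\lesssim\min\{\mu,\nu\}^{1-\beta}\max\{\mu,\nu\}^\beta .
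\]
Apply this with $\D_0^{-1}f$ in place of $f$ if $\nu\ge\mu$, and with $\D^{-1}h$ in place of $h$ otherwise. We obtain $|(f,h)|\lesssim\min\{\mu/\nu,\nu/\mu\}^{1-\beta}$. Since $1-\beta>\frac12$, Schur's test gives the equivalence of the norms.

For \eqref{ker} we take $\nu=1$. Write $\chi=\zeta\chi_1\zeta$, where $\chi_1\in C_c^\infty$ and $\widehat\zeta\in C_c^\infty(-1,1)$. Summing \eqref{bern} over $\mu$, we see that $w^{-1}\zeta(\D)$ maps $L^2$ to $L^\infty$, and by duality $\zeta(\D)w^{-1}$ maps $L^1$ to $L^2$. By finite speed of propagation, $\zeta(\D)$ moves supports by at most $1$, and the $L^2$ norm of $\chi_1(\D)$ between two sets at distance $d$ is $O(\bra d^{-10})$. Composing the three operators proves \eqref{ker}.
\end{proof}

\section{Bilinear estimates: proof of Theorem \ref{thm:bil}}\label{sec:bil}

For $v,\phi\in\C^2$ we write $[v,\phi]=\det(v,\phi)$ and $\mathcal Cv=\sigma_1\bar v$. Then $\bra{\sigma_3\phi,v}=[\phi,\mathcal Cv]$. The quantity
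\[
B(v,\phi)=|[v,\phi]|+|[\mathcal Cv,\phi]|
\]
is symmetric in $v$ and $\phi$. The spinors $v$ and $\mathcal Cv$ have the same density and current, so $\mathcal Cv$ is conservative whenever $v$ is. The null structure enters through the identity
\begin{equation}\label{null}
|[v,\ee(\eta)]|^2=|v|^2-\omega\cdot j .
\end{equation}

\subsection{Plane waves against a conserved current}

\begin{lemma}\label{lem:flux}
Let $v$ be conservative with $\|v(t)\|_{L^2}=1$. Let $h(x)=x\cdot\omega$, or $h(x)=c|x-x_0|$ with $0<|c|\le1$. For every Borel function $H\ge0$,
\[
\iint H(t,t-h(x))\,(|v|^2-\nabla h\cdot j)\,dx\,dt\le\sup_T\int_\R H(T(u),u)\,du .
\]
The supremum is over nondecreasing maps $T:\R\to[-\infty,\infty]$, and $H(\pm\infty,u)=0$.
\end{lemma}

\begin{proof}
The function $Q(t,u)=\int_{h(x)<t-u}|v(t,x)|^2dx$ is continuous, takes values in $[0,1]$, and is nonincreasing in $u$. Test \eqref{cons} with $\int_{-\infty}^{t-h(x)}\chi(t,u)\,du$, where $\chi\in C_c^\infty(\R^2)$. This shows that $\partial_tQ$ is the image of the positive measure $(|v|^2-\nabla h\cdot j)\,dx\,dt$ under $(t,x)\mapsto(t,t-h(x))$. In particular $Q$ is nondecreasing in $t$, and the left side equals
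\[
\int_\R\int_\R H(t,u)\,d_tQ(t,u)\,du=\int_0^1\int_\R H(T_y(u),u)\,du\,dy,
\]
where $T_y(u)=\inf\{t:Q(t,u)>y\}$. Each $T_y$ is nondecreasing.
\end{proof}

Fix $1<a<2$. A \emph{profile} is a finite sum
\[
G(t,u)=\sum_\mu\sum_i\mathbf 1_{I_{\mu i}}(t)f_{\mu i}(u),\qquad
\pn G^2:=\sum_\mu\Big(\sum_i\|f_{\mu i}\|_{L^2}^a\Big)^{2/a}.
\]
Here the intervals $I_{\mu i}$ are disjoint for fixed $\mu$, and the $f_{\mu i}$ take values in a Hilbert space and have Fourier support in $\mu/4\le|E|\le4\mu$.

\begin{lemma}\label{lem:orth}
For every nondecreasing $T$ we have $\int|G(T(u),u)|^2du\lesssim\pn G^2$.
\end{lemma}

\begin{proof}
The sets $I'_{\mu i}=T^{-1}(I_{\mu i})$ are intervals, disjoint for fixed $\mu$. For $\mu\le\nu$ consider the sesquilinear form
\[
\sum_{i,i'}\int_{I'_{\mu i}\cap I'_{\nu i'}}\bra{f_{\mu i},f_{\nu i'}}\,du .
\]
Its norm on $\ell^2L^2\times\ell^2L^2$ is at most $1$. If $\mu\le\nu/32$, each integrand has frequency $\simeq\nu$, so its integral over any interval is at most
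\[
C\nu^{-1}\|f_{\mu i}\|_{L^\infty}\|f_{\nu i'}\|_{L^\infty}\lesssim(\mu/\nu)^{1/2}\|f_{\mu i}\|_{L^2}\|f_{\nu i'}\|_{L^2}.
\]
Thus the norm on $\ell^1L^2\times\ell^1L^2$ is $O((\mu/\nu)^{1/2})$. By interpolation, the norm on $\ell^aL^2\times\ell^aL^2$ is $O((\mu/\nu)^{\frac1a-\frac12})$. We conclude by Schur's test.
\end{proof}

\begin{lemma}\label{lem:diag}
Let $v$ be as in Lemma \ref{lem:flux}, and let $G$ be a profile with values in $\ell^2$. For any sequence $M$,
\begin{equation}\label{d2}
\|[v,W_MG]\|_{L^2_{t,x}}\lesssim\pn G\int_0^{2\pi}|M(\vartheta)|_{\ell^2}\,d\vartheta .
\end{equation}
If $M_k=a_km$ with $|a_k|\lesssim1$, then
\begin{equation}\label{d1}
\|[v,W_MG]\|_{L^2_{t,x}}\lesssim\pn G\,\|m\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
|[v,W_MG]|\le\int|M(\vartheta)|_{\ell^2}\,|G(t,t-r\cos\vartheta)|_{\ell^2}\,|[v,\ee(\theta+\vartheta)]|\,d\vartheta .
\]
For $h=r\cos\vartheta$, identity \eqref{null} gives $\sum_\pm|[v,\ee(\theta\pm\vartheta)]|^2=2(|v|^2-\nabla h\cdot j)$. So \eqref{d2} follows from Minkowski's inequality and Lemmas \ref{lem:flux} and \ref{lem:orth}.

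For \eqref{d1}, let $G^\eta=\sum_ka_ke^{ik\eta}G_k$. By Cauchy--Schwarz and \eqref{null},
\[
|[v,W_MG]|^2\le\|m\|_{L^2}^2\int|G^\eta(t,t-x\cdot\omega)|^2(|v|^2-\omega\cdot j)\,d\eta .
\]
We apply the two lemmas for each $\eta$, with $h=x\cdot\omega$. Finally $\int\pn{G^\eta}^2d\eta\lesssim\pn G^2$ by Minkowski's inequality and Parseval's identity, since $a\le2$.
\end{proof}

\subsection{Changing the current from one interval to the next}
The following lemma lets us replace $v$ by a function with many jumps.

\begin{lemma}\label{lem:few}
There is an absolute constant $p_0$ with the following property. Let $M$ be as in Proposition \ref{prop:eig} and $\pn G\le1$. Let $J_l$ be disjoint bounded intervals, and let $v_l$ be conservative with norm $1$. Then
\[
\sum_l\|[v_l,W_MG]\|_{L^2(J_l\times\R^2)}^{p_0}\lesssim1 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: free waves.} We first prove that
\begin{equation}\label{count}
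\#\big\{l:\|[v_l,W_1G]\|_{L^2(J_l\times\R^2)}>\epsilon\big\}\lesssim\epsilon^{-8}.
\end{equation}
Discard the vanishing $f_{\mu i}$, and define the weights
\[
\varrho_{\mu i}=\Big(\|f_{\mu i}\|^a_{L^2}\Big/\sum_{i'}\|f_{\mu i'}\|_{L^2}^a\Big)^{\frac1a-\frac12}\le1 .
\]
Let $\chi$ be a real even cutoff which equals $1$ on $\frac12\le|E|\le2$ and is supported in $\frac14\le|E|\le4$. Splitting each $f_{\mu i}$ into three dyadic pieces, we may assume that $f_{\mu i}=\chi(D_u/\mu)f_{\mu i}$. On the Hilbert space of families $F=(F_{\mu i})\in\ell^2_{\mu,i}L^2(\R;\ell^2)$ define $T_l=\sum_\mu T_{l\mu}$, where
\[
T_{l\mu}F=\mathbf 1_{J_l}(t)\Big[v_l,\ W_1\sum_i\varrho_{\mu i}\mathbf 1_{I_{\mu i}}(t)\chi(D_u/\mu)F_{\mu i}\Big].
\]
The family $F_{\mu i}=f_{\mu i}/\varrho_{\mu i}$ has norm $\pn G$, and for it $T_lF=\mathbf 1_{J_l}[v_l,W_1G]$. H\"older's inequality in $i$ and \eqref{d1} show that $T_l$ and $T_{l\mu}$ are uniformly bounded into $L^2_{t,x}$. Bernstein's inequality in $u$ also gives
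\begin{equation}\label{short}
\|T_{l\mu}\|\lesssim(\mu|J_l|)^{1/2}.
\end{equation}

Suppose that $J_l$ lies to the right of $J_{l'}$, at distance $d>0$. We claim that
\begin{equation}\label{far}
\|T_{l\mu}T_{l'\mu}^*\|\lesssim(\mu d)^{-1/2}.
\end{equation}
By scaling take $\mu=1$. Up to a bounded function of $(t,s)$, the kernel is
\[
\int_0^{2\pi}\Pi(\eta)\,\mathsf k(t-s-(x-y)\cdot\omega)\,d\eta,\qquad
\Pi(\eta)=[v_l(t,x),\ee(\eta)]\,\overline{[v_{l'}(s,y),\ee(\eta)]},
\]
where $\widehat{\mathsf k}=\chi^2$. Let $\eta_0$ be the direction of $x-y$. Since $\Pi$ is a trigonometric polynomial of degree one,
\[
\Pi(\eta)=\Pi(\eta_0)+\Pi_1(1-\cos(\eta-\eta_0))+\Pi_2\sin(\eta-\eta_0),\qquad|\Pi_1|\lesssim|v_l(t,x)||v_{l'}(s,y)| .
\]
The last term integrates to zero. For $n=0,1$, stationary phase writes $\int(1-\cos\eta)^ne^{i\xi\cos\eta}d\eta$ as $e^{i\xi}$ times a symbol of order $-\frac12-n$, plus $e^{-i\xi}$ times a symbol of order $-\frac12$. Integrating by parts in the frequency variable of $\mathsf k$, we find that for $\tau=t-s\ge d$ the kernel is dominated by
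\[
d^{-1/2}\bra{\tau-|x-y|}^{-2}|\Pi(\eta_0)|+\bra\tau^{-3/2}|v_l(t,x)||v_{l'}(s,y)| .
\]
The second term defines an operator of norm $O(d^{-1/2})$, by Cauchy--Schwarz in space and Young's inequality in time. For the first term we use \eqref{null} and Lemma \ref{lem:flux}, with $h(x)=|x-y|$ and with $h(y)=-|x-y|$ respectively:
\begin{align*}
\sup_{s,y}\iint\bra{\tau-|x-y|}^{-2}|[v_l(t,x),\ee(\eta_0)]|^2dx\,dt&\lesssim1,\\
\sup_{t,x}\iint\bra{\tau-|x-y|}^{-2}|[v_{l'}(s,y),\ee(\eta_0)]|^2dy\,ds&\lesssim1 .
\end{align*}
Now apply Cauchy--Schwarz to the associated bilinear form, grouping the test function of $(s,y)$ with the factor containing $v_l$, and the test function of $(t,x)$ with the factor containing $v_{l'}$. This proves \eqref{far}.

We have $T_lT_{l'}^*=\sum_\mu T_{l\mu}T_{l'\mu}^*$. Hence \eqref{short}, \eqref{far} and the uniform bounds give
\[
\|T_lT_{l'}^*\|\lesssim\min\Big\{1,\frac{\min\{|J_l|,|J_{l'}|\}}{\dist(J_l,J_{l'})}\Big\}^{1/4}.
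\]
Take $L$ indices from the set in \eqref{count}, and fix one of them, $l$. Among the chosen intervals which are at least as long as $J_l$, the $n$-th one on either side is at distance at least $(n-1)|J_l|$. It follows that $\sum_{l,l'}\|T_lT_{l'}^*\|\lesssim L^{7/4}$. With $y_l=T_lF/\|T_lF\|$ we get
\[
\epsilon L\le\Big\|\sum_lT_l^*y_l\Big\|\lesssim L^{7/8},
\]
which is \eqref{count}.

\emph{Step 2: approximation.} Let $0<\epsilon<1$, $K=\epsilon^{-10}$ and $N=\epsilon^{-84}$. In \eqref{Mk} we first remove the $n_k$ with $|k|\ge K$. By \eqref{tail} and \eqref{d2}, this changes each $[v_l,W_MG]$ by $O(\epsilon)$ in $L^2$. What remains is a sum of $O(K)$ sequences of the form $a_km$, with $|m|\lesssim1$ and, by \eqref{four}, $|\widehat m(n)|\lesssim K\bra n^{-3/4}$. We truncate their Fourier series to $|n|\le N$. By \eqref{d1} the total error is $O(K^2N^{-1/4})=O(\epsilon)$.

We are left with $O(KN)$ terms of the form \eqref{shift}, each with $\pn{G'}\lesssim1$. If the norm of $[v_l,W_MG]$ on $J_l\times\R^2$ exceeds $C\epsilon$, with $C$ large, then one of these terms contributes at least $\epsilon/(KN)$. By \eqref{count}, this happens for $O(KN(KN/\epsilon)^8)=O(\epsilon^{-854})$ values of $l$. All the norms are bounded, by Lemma \ref{lem:diag}. So the lemma holds with $p_0=855$.
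\end{proof}

\subsection{Conclusion}
For $1<s<\infty$, a \emph{$U^s$ atom} is a finite sum $\sum_l\mathbf 1_{J_l}(t)e^{-it\D}v_l$, with disjoint intervals $J_l$ and $\sum\|v_l\|_{L^2}^s\le1$. We denote by $U^s$ the corresponding atomic space \cite{HHK}. We now fix exponents such that
\[
p_0\le p<\infty,\qquad \frac1q=\frac12-\frac1p>\beta,\qquad q'<a<2<q .
\]

Interpolating Lemma \ref{lem:led} with the conservation of the $L^2$ norm, and summing over the steps of an atom, we get $\|v\|_{L^q_tL^2(r<R)}\lesssim R^{1/q}\|v\|_{U^q}$. Since $\beta<\frac1q<\frac12$, the quantity $R^{1/q}z(R)$ decays like a power at $0$ and at $\infty$. H\"older's inequality on dyadic annuli and Schur's test therefore give, for $b_\mu\ge0$,
\begin{equation}\label{local}
\Big\||v|\sum_\mu b_\mu(t)z(\mu x)\Big\|_{L^2_{t,x}}\lesssim\|v\|_{U^q}\Big(\sum_\mu\mu^{-2/q}\|b_\mu\|_{L^p}^2\Big)^{1/2}.
\end{equation}

\begin{proposition}\label{prop:bil}
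Let $\phi_\mu\in U^a$ have spectral support in $\mu/2\le|E|\le2\mu$. Then
\[
\Big\|B\Big(v,\sum_\mu\phi_\mu\Big)\Big\|_{L^2_{t,x}}\lesssim\|v\|_{U^q}\Big(\sum_\mu\mu\|\phi_\mu\|_{U^a}^2\Big)^{1/2}.
\]
\end{proposition}

\begin{proof}
By Fatou's lemma we may assume that the sum is finite and that time is restricted to a bounded interval. We treat the two signs of $E$ separately. By convexity we may assume that $v=\sum_l\mathbf 1_{J_l}e^{-it\D}v_l$ is an atom, and that each $\phi_\mu$ is $\mu^{-1/2}c_\mu$ times an atom with the same spectral support, where $\sum c_\mu^2\le1$.

Apply Proposition \ref{prop:struct} to each step of each $\phi_\mu$. We obtain
\[
\Big|\sum_\mu\phi_\mu-W_MG\Big|\lesssim\sum_\mu b_\mu(t)z(\mu x),\qquad\pn G\lesssim1,\qquad\|b_\mu\|_{L^p}\lesssim\mu^{1/q}c_\mu .
\]
The error is estimated by \eqref{local}. Let $\epsilon_l$ be the norm of $B(e^{-it\D}v_l/\|v_l\|_{L^2},W_MG)$ in $L^2(J_l\times\R^2)$. Lemma \ref{lem:few}, applied to these solutions and to their images under $\mathcal C$, gives $\sum\epsilon_l^p\lesssim1$. By H\"older's inequality,
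\[
\|B(v,W_MG)\|_{L^2}^2=\sum_l\|v_l\|_{L^2}^2\epsilon_l^2\lesssim1.\qedhere
\]
\end{proof}

Theorem \ref{thm:bil} is the case $\phi_\mu=e^{-it\D}P_\mu\phi_0$, in view of Corollary \ref{cor:ker}.

\section{Proof of global existence and scattering}\label{sec:nl}

Products of functions of $\D$ are not spectrally localized, and $|\psi|^3$ need not be square integrable at the origin. We therefore decompose by frequencies in time, which do add under products. The part of a solution whose spatial frequency is much larger than its time frequency is estimated elliptically.

\subsection{The function spaces}
Let $V$ be the space of $\phi\in C(\R;L^2)$ for which
\[
\|\phi\|_V=\sup_t\|\phi(t)\|_{L^2}+\sup_{t_0<\dots<t_n}\Big(\sum_l\|e^{it_l\D}\phi(t_l)-e^{it_{l-1}\D}\phi(t_{l-1})\|_{L^2}^{q'}\Big)^{1/q'}
\]
is finite. For $\phi\in V$, the limits of $e^{it\D}\phi(t)$ at $\pm\infty$ exist in $L^2$. We use the embedding $V\subset U^s$, valid for all $s>q'$ \cite[Corollary 2.6]{HHK}. The \emph{time spectrum} of a bounded function is the support of its Fourier transform in $t$.

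\begin{lemma}\label{lem:duh}
Let $F\in L^\infty_tL^{4/3}_x$ satisfy $\iint|\bra{F,v}|\,dx\,dt\le K$ for all $U^q$ atoms $v$. Then there is a unique $u=\mathcal IF\in V$ with $(i\partial_t-\D)u=F$ and $\|u(t)\|_{L^2}\to0$ as $t\to-\infty$. It satisfies $\|u\|_V\lesssim K$, and its time spectrum is contained in that of $F$.
\end{lemma}

\begin{proof}
The function $\int_0^te^{is\D}F\,ds$ is continuous in $\dot H^{-1/2}$. Testing with atoms whose steps are in $H^{1/2}$, we see that it takes values in $L^2$ and has $q'$-variation at most $K$. So it has one-sided limits in $L^2$ everywhere, including at $-\infty$, and is therefore continuous in $L^2$. Subtracting the limit at $-\infty$ and applying $-ie^{-it\D}$ gives $u$. If $\zeta$ is a Schwartz function of $t$ with $\zeta*F=0$, then $\zeta*u$ solves the homogeneous equation and tends to $0$ at $-\infty$. Hence it vanishes.
\end{proof}

A \emph{$\mu$-block} is a function $\phi\in V$ with time spectrum in $[-\mu,\mu]$ such that
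\[
\mathcal E_\mu(\phi):=\|w(\mu x)^{-1}P_{>8\mu}\phi\|_{L^2_tL^\infty_x}+\sum_{\nu>8\mu}\nu^{1/2}\|P_\nu\phi\|_{L^\infty_tL^2_x}<\infty,
\]
where $P_{>8\mu}=\sum_{\nu>8\mu}P_\nu$. We define $X$ as the space of sums $\phi=\sum_\mu\phi_\mu$, with $\phi_\mu$ a $\mu$-block, normed by
\[
\|\phi\|_X=\inf\Big\{\Big(\sum_\mu\mu\|\phi_\mu\|_V^2\Big)^{1/2}+\sum_\mu\mathcal E_\mu(\phi_\mu)\Big\}.
\]
The infimum is over all such decompositions. For an interval $J$ we also set
\[
\|\phi\|_{Y(J)}=\sup_{\|v\|_{U^q}\le1}\|B(v,\phi)\|_{L^2(J\times\R^2)} .
\]

\begin{lemma}\label{lem:X}
The space $X$ is complete, and
\begin{equation}\label{emb}
\|\phi\|_{C_b(\R;\dot H^{1/2})}+\|\phi\|_{Y(\R)}\lesssim\|\phi\|_X,\qquad\|e^{-it\D}\phi_0\|_X\lesssim\|\phi_0\|_{\dot H^{1/2}}.
\end{equation}
For $\phi\in X$, the limits of $e^{it\D}\phi(t)$ at $\pm\infty$ exist in $\dot H^{1/2}$. Every $1$-block satisfies
\begin{equation}\label{blockS}
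\|\phi\|_{\mathcal S}\lesssim\|\phi\|_V+\mathcal E_1(\phi).
\end{equation}
\end{lemma}

\begin{proof}
Write
\[
\sum_\mu\phi_\mu=\sum_\nu H_\nu+\sum_\mu P_{>8\mu}\phi_\mu,\qquad H_\nu=\sum_{\mu\ge\nu/8}P_\nu\phi_\mu .
\]
By Schur's test, $\sum_\nu\nu\|H_\nu\|_V^2\lesssim\sum_\mu\mu\|\phi_\mu\|_V^2$. So the first sum is controlled in $C_b\dot H^{1/2}$, and also in $Y(\R)$ by Proposition \ref{prop:bil}. The second sum converges absolutely in $C_b\dot H^{1/2}$. Moreover
\[
|P_{>8\mu}\phi_\mu|\le b_\mu(t)w(\mu x)\lesssim b_\mu(t)(1+z(\mu x)),\qquad\|b_\mu\|_{L^s}\lesssim\mu^{\frac12-\frac1s}\mathcal E_\mu(\phi_\mu)
\]
for $2\le s\le\infty$, by Bernstein's inequality in time. We estimate $|v|\sum b_\mu$ using $v\in L^\infty_tL^2_x$, and the remaining part by \eqref{local}. This proves the first bound in \eqref{emb}.

Applied to tails, this bound shows that $\sum\phi_\mu$ converges uniformly in $\dot H^{1/2}$. Thus $X$ is the quotient of a Banach space of sequences by a closed subspace. For a single block, the limits of $e^{it\D}\phi_\mu$ exist in $L^2$, and then in $\dot H^{1/2}$ by the second term of $\mathcal E_\mu$. By uniform convergence they exist for $\phi$.

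The second bound in \eqref{emb} follows by taking $\phi_\mu=e^{-it\D}P_{\mu/2}\phi_0$. Finally, Corollary \ref{cor:S} extends to $U^2\supset V$, because all time exponents in $\mathcal S$ are at least $2$. Summing over $\nu\le8$, and using the bound above for $P_{>8}\phi$, we obtain \eqref{blockS}.
\end{proof}

\subsection{The trilinear estimate}
Let $N(\phi^1,\phi^2,\phi^3)=\bra{\sigma_3\phi^1,\phi^2}\sigma_3\phi^3$, where the upper indices label three spinors. By the Pl\"ucker identity,
\[
\bra{N,v}=[\phi^1,\mathcal C\phi^2][\phi^3,\mathcal Cv]=[\phi^1,\phi^3][\mathcal C\phi^2,\mathcal Cv]-[\phi^1,\mathcal Cv][\mathcal C\phi^2,\phi^3].
\]
So for any given index $i$ we can place $\phi^i$ and $v$ in different brackets. Hence, for a $U^q$ atom $v$ and $i=1,2,3$,
\begin{equation}\label{quad}
\int_J\int_{\R^2}|\bra{N(\phi^1,\phi^2,\phi^3),v}|\,dx\,dt\lesssim\|\phi^i\|_V\prod_{i'\ne i}\|\phi^{i'}\|_{Y(J)} .
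\end{equation}

\begin{proposition}\label{prop:tri}
For $\phi^1,\phi^2,\phi^3\in X$, the equation $(i\partial_t-\D)u=N(\phi^1,\phi^2,\phi^3)$ has a unique solution $u=\mathcal IN\in X$ which tends to $0$ in $\dot H^{1/2}$ as $t\to-\infty$. It satisfies $\|u\|_X\lesssim\prod_i\|\phi^i\|_X$.
\end{proposition}

\begin{proof}
Uniqueness is clear. Assume $\|\phi^i\|_X<1$, choose decompositions of norm less than $1$, and put
\[
c_\mu=\sum_{i=1}^3\big(\mu^{1/2}\|\phi^i_\mu\|_V+\mathcal E_\mu(\phi^i_\mu)\big),\qquad\tilde c_\mu=\sum_{\nu\le\mu}(\nu/\mu)^{\frac12-\beta}c_\nu .
\]
Both sequences are bounded in $\ell^2$. Denote partial sums of blocks by $\phi_{\le\mu}$ and $\phi_{<\mu}$. Then $N=\sum_\mu F_\mu$ in $L^\infty_tL^{4/3}_x$, where
\[
F_\mu=N(\phi^1_\mu,\phi^2_{\le\mu},\phi^3_{\le\mu})+N(\phi^1_{<\mu},\phi^2_\mu,\phi^3_{\le\mu})+N(\phi^1_{<\mu},\phi^2_{<\mu},\phi^3_\mu).
\]
The time spectrum of $F_\mu$ lies in $[-3\mu,3\mu]$. By \eqref{quad}, \eqref{emb} and Lemma \ref{lem:duh}, so does that of $u_\mu=\mathcal IF_\mu$, and $\mu^{1/2}\|u_\mu\|_V\lesssim c_\mu$. We shall prove that
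\begin{equation}\label{ell}
\mathcal E_{4\mu}(u_\mu)\lesssim c_\mu\tilde c_\mu^2 .
\end{equation}
Then $u_\mu$ is a $4\mu$-block, the right side is summable, and $u=\sum u_\mu$ has the required properties.

By scaling it suffices to prove \eqref{ell} for $\mu=1$. Write $F=F_1$ and $\delta=c_1\tilde c_1^2$. The rescaled form of \eqref{blockS} gives, for $\nu\le1$,
\[
|\phi^i_\nu|\lesssim\Lambda_\nu(t)+\nu^{\frac12-\beta}c_\nu r^{-\beta},\qquad\|\Lambda_\nu\|_{L^6\cap L^\infty}\lesssim\nu^{1/3}c_\nu .
\]
Hence the partial sums in $F$ are dominated by $\Lambda(t)+\tilde c_1r^{-\beta}$, with $\|\Lambda\|_{L^6\cap L^\infty}\lesssim\tilde c_1$. Therefore
\[
|F|\lesssim\big(\Lambda(t)^2+\tilde c_1^2r^{-2\beta}\big)\sum_i|\phi^i_1| .
\]
For the first term we use the $L^6_t$ part of $\|\phi_1^i\|_{\mathcal S}$. For the second we use the $L^2_t$ part, and $r^{-2\beta}\bra x^{2\beta}\simeq w^2$. This gives the first of the bounds
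\begin{equation}\label{Fb}
\|w^{-3}F\|_{L^2_tL^\infty_x}+\|w^{-3}F\|_{L^\infty_{t,x}}+\|F\|_{L^\infty_tL^2(r>1)}\lesssim\delta .
\end{equation}
The other two follow from the bounds for $w^{-1}\phi^i_1$ in $L^\infty_{t,x}$ and for $\phi_1^i$ in $L^\infty_tL^2_x$.

Let $\nu\ge64$. On the time spectrum of $u_1$ and the spectral support of $P_\nu$, the symbol $\tau-E$ of $i\partial_t-\D$ has size $\nu$. Divide by it, after inserting a smooth cutoff which is supported in $|\tau|\le4$ and equals $1$ near $[-3,3]$. We obtain
\[
P_\nu u_1(t)=\nu^{-1}\int_\R\bra s^{-2}\chi_{\nu,s}(\D/\nu)F(t-s)\,ds,
\]
where the $\chi_{\nu,s}$ form a bounded set in $C_c^\infty(\{\frac12\le|E|\le2\})$. Since $4\beta<2$,
\[
w(\nu x)\int\frac{\nu^2w(\nu y)w(y)^3}{\bra{\nu(x-y)}^{10}}\,dy\lesssim w(\nu x)\big(1+\nu^{3\beta}\bra{\nu x}^{-3\beta}\big)\lesssim\nu^{2\beta}w(x).
\]
Thus \eqref{ker} and \eqref{Fb} give
\[
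\|w^{-1}P_\nu u_1\|_{L^2_tL^\infty_x}\lesssim\nu^{2\beta-1}\delta .
\]
Next, by the dual of \eqref{bern}, by \eqref{Fb}, and because $3\beta>1$,
\[
\|\chi_{\nu,s}(\D/\nu)F(t)\|_{L^2}\lesssim\|F(t)\|_{L^2(r>1/\nu)}+\nu\|w(\nu x)F(t)\|_{L^1(r<1/\nu)}\lesssim\nu^{3\beta-1}\delta .
\]
Hence $\nu^{1/2}\|P_\nu u_1\|_{L^\infty_tL^2_x}\lesssim\nu^{3\beta-\frac32}\delta$. Both bounds are summable in $\nu$ since $\beta<\frac12$, and \eqref{ell} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Write $N(\psi)=N(\psi,\psi,\psi)$.

\emph{Existence and scattering.} For $\psi\in X$, problem \eqref{nld} is equivalent to
\[
\psi=e^{-it\D}\psi_0+g\,\mathcal IN(\psi)-g\,e^{-it\D}\big(\mathcal IN(\psi)\big)(0).
\]
By \eqref{emb} and Proposition \ref{prop:tri}, the right side is a bounded real cubic polynomial on $X$. It is a contraction on a ball of radius $C\varepsilon$ when $\varepsilon$ is small. The fixed point satisfies $\|\psi\|_X\lesssim\|\psi_0\|_{\dot H^{1/2}}$, and it is real analytic in $\psi_0$ by the implicit function theorem. Statement (2) follows from Lemma \ref{lem:X}. To prescribe $\psi_-$, we solve $\psi=e^{-it\D}\psi_-+g\,\mathcal IN(\psi)$ in the same way.

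\emph{Data in $H^{1/2}$.} By \eqref{quad} and Lemma \ref{lem:duh}, the Picard iterates satisfy
\[
\|\psi^{(n+1)}\|_V\le\|\psi_0\|_{L^2}+C|g|\varepsilon^2\|\psi^{(n)}\|_V .
\]
So they are bounded in $V$, and $e^{it\D}\psi$ is bounded with finite $q'$-variation in $L^2$. It therefore has one-sided limits in $L^2$ at every time and at $\pm\infty$, and they agree with the limits in $\dot H^{1/2}$. Finally, $\psi\in C(\R;H^{1/2})\cap C^1(\R;H^{-1/2})$ and $\bra{N(\psi),\psi}$ is real, so $\frac d{dt}\|\psi\|_{L^2}^2=0$. This proves (3).

\emph{Uniqueness in $X$.} For an interval $J$ with $|J|\le1$, estimate \eqref{local} gives
\begin{equation}\label{wv}
\|wv\|_{L^2(J\times\R^2)}\lesssim|J|^{1/p}\|v\|_{U^q}.
\end{equation}
Finite sums of blocks are dense in $X$, and each of them is $O(w)$ by \eqref{blockS}. Hence, for every $\phi\in X$, $\|\phi\|_{Y(J)}\to0$ as $|J|\to0$, uniformly in the position of $J$.

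We next check that Lemma \ref{lem:duh} applies to $\mathbf 1_JN(\phi)$. Since $\phi-\phi_{\le1}\in V$, the difference $N(\phi)-N(\phi_{\le1})$ is covered by \eqref{quad}. We have $|\phi_{\le1}|\lesssim w$, so
\[
|\bra{N(\phi_{\le1}),v}|\lesssim|\phi_{\le1}|^2\,w|v|,
\]
and this is controlled by \eqref{wv} because $\phi_{\le1}\in L^\infty_tL^4_x$.

Now let $\psi,\tilde\psi\in X$ be two solutions which agree at a point of $J$. Let $u$ be $\psi-\tilde\psi$ on $J$, continued outside $J$ by the linear flow. By the previous paragraph $u\in V$, and \eqref{quad} gives
\[
\|u\|_V\lesssim|g|\big(\|\psi\|_{Y(J)}+\|\tilde\psi\|_{Y(J)}\big)^2\|u\|_V .
\]
Thus $u=0$ if $J$ is short enough. Iterating, we conclude that $\psi=\tilde\psi$ on $\R$. \qed

\end{document}
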